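\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newcommand\lcr{{\rm lcr}}
\newenvironment{proof}%
{\noindent{\emph{Proof.}\ }}%
{\hfill$\square$\par\bigskip}

\begin{document}

\title{More obstructions for 1-immersions and hardness of 1-planarity testing for cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$k$-planar} if it has a drawing in the plane with at most $k$ crossings on each edge. We prove that testing 1-planarity is NP-complete for 3-connected cubic graphs. In fact, for every $\varepsilon>0$ it is NP-hard to distinguish 3-connected cubic graphs of order $n$ that are 1-planar from those in which every drawing has an edge with more than $n^{1/10-\varepsilon}$ crossings. We also show that for all sufficiently large $n$ there are at least $3^n$ nonisomorphic minimal non-1-planar graphs of order $n$.
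\end{abstract}

\noindent\textbf{Running head:} 1-immersions of cubic graphs

\noindent\textbf{AMS classifications:} 05C10, 05C62, 68Q17.

\noindent\textbf{Keywords:} 1-planar graph, cubic graph, local crossing number, hardness of approximation, minimal obstruction.

\section{Introduction}

A \emph{$k$-immersion} of a graph is a drawing in the plane in which each edge contains at most $k$ crossing points. As usual, edges are simple arcs that pass through no vertices, and no three edges cross at one point. A graph is \emph{$k$-planar} if it has a $k$-immersion, and the least such $k$ is its \emph{local crossing number} $\lcr(G)$. We allow two edges to cross several times, which only strengthens our lower bounds. In a 1-immersion a crossing of adjacent edges can be removed, so we assume that there is none. A non-1-planar graph is \emph{minimal} (an \emph{{\rm MN}-graph}) if deleting any one edge makes it 1-planar.

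The study of 1-planar graphs goes back to Ringel \cite{R}. Korzhik \cite{K} showed that there are infinitely many MN-graphs. Korzhik and Mohar \cite{KM} constructed $2^{(n-54)/4}$ of them for each order $n\ge63$, and we are not aware of a better bound. They also proved that 1-planarity testing is NP-complete, a result obtained independently by Grigoriev and Bodlaender \cite{GB}.

The hardness result has been strengthened in two directions. The first restricts the input. The problem remains NP-complete for near-planar graphs of bounded degree (Cabello and Mohar \cite{CM}) and for graphs of bounded bandwidth (Bannister, Cabello and Eppstein \cite{BCE}). In September 2026, Pupyrev \cite{P} quoted 20 as the maximum degree for which hardness is known, and recorded the cubic case as open.

The second direction is approximation. Urschel and Wellens \cite{UW} proved that it is NP-hard to distinguish $\lcr(G)\le k$ from $\lcr(G)\ge 2k$. Gima, Kobayashi and Okada \cite{GKO} ruled out approximation within every constant factor, using graphs of unbounded degree. Two questions remain:

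\begin{quote}
Is 1-planarity testing hard for cubic graphs? Is the local crossing number hard to approximate within a power of the order of the graph?
\end{quote}

\noindent
We answer both in the affirmative, with a single reduction.

The reductions in \cite{GB,GKO} rely on gadgets that act as uncrossable edges, namely copies of $K_6$ or bundles of parallel paths. These need vertices of large degree. For the ordinary crossing number one can pass to cubic graphs by using large grid-like subgraphs, see \cite{Hl,PSS}. The following example shows the difficulty in doing this for 1-immersions.

\medskip

{\bf Example.} Take two copies of a square grid with unit edges and translate one of them by $(\frac12,\frac12)$. The result is a 1-immersion. Thus two grids of the same size can pass through each other, however large they are.

\medskip

We shall use grids of six very different sizes, connected by binary trees. Grids of equal size may overlap, and the reduction makes use of this freedom. Grids of different sizes essentially cannot overlap.

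In Sect.~\ref{Sec:2} we construct at least $3^n$ MN-graphs of order $n$ for every sufficiently large $n$ (Theorem~\ref{thm:MN}). Like the chain graphs of \cite{KM}, they are built on $K_{3,3}$. Unlike those graphs, they have vertices of degree two. The later sections do not depend on this construction.

In Sect.~\ref{Sec:3} we prove that it is NP-hard to decide whether a 6-colored graph can be made planar by identifying vertices of equal color. In Sect.~\ref{Sec:4} we translate this question into one about immersions of graphs of maximum degree three.

Our main result, Theorem~\ref{thm:main}, is proved in Sect.~\ref{Sec:5}: for 3-connected cubic graphs of order $n$ it is NP-hard to distinguish $\lcr\le1$ from $\lcr>n^{1/10-\varepsilon}$. The degree three is best possible, since graphs of maximum degree two are planar. Sect.~\ref{Sec:6} gives the consequences for $k$-planarity and approximation.

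Graphs are finite and simple unless stated otherwise. We shall use the following observation twice.

\medskip

(A) Let $m$ distinct points on one boundary circle of an annulus be paired with $m$ distinct points on the other. Then $m$ disjoint paths of prescribed lengths, each at least $m$, can be 1-immersed in the annulus so that they join the pairs.

\medskip

To see this, cut the annulus open to a rectangle and join the pairs by straight segments in general position. Each segment has at most $m-1$ crossings, and the inner vertices of its path can be placed so as to separate them.

\section{Cable graphs based on $K_{3,3}$}\label{Sec:2}

The use of $K_6$ as an uncrossable edge is due to Grigoriev and Bodlaender \cite{GB}. We include a proof of the property we need.

\begin{lem}\label{lem:K6}
In any $1$-immersion of $K_6$, the union of the crossed edges is a connected subset of the plane that contains all six vertices.
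\end{lem}

\begin{proof}
Suppose that no edge at a vertex $z$ is crossed, and let $z_1,\dots,z_5$ be the neighbors of $z$ in their cyclic order around $z$. The 3-cycle $zz_1z_3$ is a simple closed curve separating $z_2$ from $z_4$ and $z_5$. So both $z_2z_4$ and $z_2z_5$ cross $z_1z_3$, a contradiction. Hence every vertex is on a crossed edge. Two edges that cross form a connected set containing four of the six vertices, and any two such sets meet.
\end{proof}

Let $st$ and $uv$ be disjoint edges of $K_{3,3}$. Delete $st$, replace $uv$ by a path $P$ of length 14, and replace each of the other seven edges $xy$ by a copy of $K_6$ consisting of $x$, $y$ and four new vertices. Denote the resulting graph by $J$.

A \emph{cable} is a plane graph $L$ which is the union of 15 edge-disjoint paths with common \emph{ends}, such that the first coordinate increases strictly along each path. For $A\subseteq E(J)$, the \emph{cable graph} $L+A$ is obtained by identifying the ends of $L$ with $s$ and $t$ and adding the edges of $A$ together with their endvertices.

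\begin{lem}\label{lem:cable}
For every cable $L$, the graph $G=L+E(J)$ is not $1$-planar, and $G-e$ is $1$-planar for every $e\in E(L)$.
\end{lem}

\begin{proof}
Suppose that $G$ is 1-immersed. By Lemma~\ref{lem:K6}, the copy of $K_6$ replacing $xy$ contains an arc from $x$ to $y$ that runs along edges crossed within this copy. No other edge of $G$ can cross this arc. The path $P$ has at most 14 crossings, so one of the 15 paths of $L$, say $Q$, is not crossed by $P$. The seven arcs, an arc from $u$ to $v$ in the image of $P$, and an arc from $s$ to $t$ in the image of $Q$ form a plane embedding of $K_{3,3}$, which is impossible.

Now let $e\in E(L)$. Choose a vertical line that meets $e$ and contains no vertex of $L$. It crosses exactly 14 edges of $L-e$. Draw $K_{3,3}$ with a single crossing, between $st$ and $uv$. Replace $st$ by a thin homeomorphic copy of the plane graph $L-e$, in such a way that $uv$ traverses it along the chosen line. Then subdivide $uv$ into 14 edges with one crossing each.

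It remains to draw the copies of $K_6$. A plane triangular prism with both diagonals added in each quadrangular face is a 1-immersion of $K_6$. We may take $x$ and $y$ on its outer triangle and insert it in a narrow neighborhood of the edge $xy$.
\end{proof}

Every non-1-planar subgraph of $L+E(J)$ therefore contains all of $L$. To obtain MN-graphs of a prescribed order, we arrange that the required part of $J$ does not depend on the cable.

\begin{lem}\label{lem:uniform}
There is a constant $c$ such that every cable $L$ is an induced subgraph of an MN-graph $M(L)$ of order $|V(L)|+c$ without isolated vertices.
\end{lem}

\begin{proof}
Let $\mathcal N(L)$ be the family of all $A\subseteq E(J)$ for which $L+A$ is not 1-planar. It is nonempty by Lemma~\ref{lem:cable}. A \emph{knot} of a cable is a vertex $z$, other than an end, such that the vertical line through $z$ meets the cable only in $z$. Among all cables with a knot choose $L_0$ with $|\mathcal N(L_0)|$ minimum, and fix a knot $z$ of $L_0$.

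Given a cable $L$, split $L_0$ at $z$ into its left and right parts and insert $L$ between them, identifying the ends of $L$ with the two copies of $z$. Replace each of the 30 edges that were incident with $z$ by a path of length 32. We obtain a cable $L^+$ with a knot.

Any 1-immersion of $L_0+A$ gives one of $L^++A$. Indeed, take a small disk around $z$, and let the first edge of each of the 30 paths follow the old edge as far as the boundary of the disk. Embed $L$ and the last edges of the 30 paths in a smaller concentric disk, with the loose ends on its boundary. Complete the paths in the annulus by (A).

Hence $\mathcal N(L^+)\subseteq\mathcal N(L_0)$, and equality holds by the choice of $L_0$. Fix an inclusion-minimal $A\in\mathcal N(L_0)$ and put $M(L)=L^++A$. This graph is not 1-planar. It becomes 1-planar when we delete an edge of $A$, by the minimality of $A$, or an edge of $L^+$, by Lemma~\ref{lem:cable}. The number of its vertices outside $L$ does not depend on $L$.
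\end{proof}

\begin{thm}\label{thm:MN}
For every sufficiently large $n$, the number of nonisomorphic MN-graphs of order $n$ without isolated vertices is at least $3^n$.
\end{thm}

\begin{proof}
Put $\ell=\lfloor(n-c-32)/19\rfloor$. Let $T$ be the plane graph whose vertices are the integer points $(i,j)$ with $1\le i\le2\ell$, $1\le j\le 8$ and $i+j$ even, and whose edges are the segments from $(i,j)$ to those of $(i+2,j)$ and $(i+1,j\pm1)$ that are vertices. It has $8\ell$ vertices and $22\ell-15$ edges. It is the edge-disjoint union of eight horizontal and seven zigzag paths. Extending each of these paths by two edges to a common left end and by two edges to a common right end gives a cable with 32 further vertices.

Let $p=n-c-32-8\ell\ge11\ell$. For each distribution $\lambda$ of $p$ subdividing vertices among the edges of $T$ we obtain a cable $L_\lambda$, and $M(L_\lambda)$ has order $n$. By Stirling's formula, the number of distributions is
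\[
\binom{p+22\ell-16}{22\ell-16}\ge\binom{33\ell-16}{22\ell-16}\ge\frac{\beta^n}{n^{O(1)}},
\qquad\mbox{where }\beta=\Bigl(\frac{27}{4}\Bigr)^{11/19}.
\]
Here $\beta>3$, because $3^{14}>4^{11}$. So it suffices to show that a fixed graph $M$ is isomorphic to $M(L_\lambda)$ for only $n^{O(1)}$ distributions $\lambda$.

Consider such an isomorphism. There are at most $n^{c+34}$ choices for the images of the $c+32$ vertices outside the subdivision of $T$ and of the two 2-valent vertices of $T$. These choices determine a subdivided copy of $T$ in $M$, together with its branch vertices. Then $\lambda$ is determined by an isomorphism from $T$ to this copy. Each edge of $T$ lies in one or two triangles, and any two triangles are linked by a sequence of triangles in which consecutive ones share an edge. Hence the isomorphism is determined by the images of the three vertices of one triangle, leaving at most $n^3$ possibilities.
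\end{proof}

\section{PQ-graphs}\label{Sec:3}

By a \emph{colored graph} we mean a graph $F$ with a proper vertex coloring $\gamma\colon V(F)\to\{0,1,\dots,5\}$. A \emph{planar quotient} of $F$ is a map $h$ from $V(F)$ to the vertex set of a planar graph $H$ such that
\begin{itemize}
\item[(Q1)] adjacent vertices have adjacent images;
\item[(Q2)] vertices of different colors have different images.
\end{itemize}
We may assume that $h$ is onto, so that the vertices of $H$ inherit colors. A colored graph with a planar quotient is called a \emph{{\rm PQ}-graph}.

Let $G$ be a graph with edges $e_1,\dots,e_m$, where $m\ge1$. Put $q=3m+1$, and let $\omega$ be the word of length $q$ consisting of $0$ followed by $m$ copies of $123$. The colored graph $F(G)$ consists of the following parts.
\begin{itemize}
\item[(F1)] A cycle $C=c_0c_1\dots c_{3q-1}$, colored according to $\omega\omega\omega$.
\item[(F2)] For each $v\in V(G)$, a path $P_v=v_0v_1\dots v_{q-1}$, colored according to $\omega$.
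\item[(F3)] A vertex $x$ of color 4 and a vertex $y$ of color 5, both joined to all vertices in (F1) and (F2).
\item[(F4)] For each edge $e_i=uv$, with its ends taken in an arbitrary order, a vertex $a_i$ of color 0 joined to $x,u_{3i-2},u_{3i-1}$, and a vertex $b_i$ of color 3 joined to $x,v_{3i-2},v_{3i-1}$.
\end{itemize}
The coloring is proper, since positions $3i-2$ and $3i-1$ have colors 1 and 2. The graph $F(G)$ is connected and has minimum degree three. Note that any three consecutive vertices on $C$ or on a path $P_v$ have three different colors.

\begin{thm}\label{thm:PQ}
$F(G)$ is a PQ-graph if and only if $G$ is $3$-colorable.
\end{thm}

\begin{proof}
Let $f\colon V(G)\to\{0,1,2\}$ be a proper coloring. Identify $v_j$ with $c_{f(v)q+j}$ for all $v$ and $j$. The resulting graph consists of the double pyramid with base $C$ and apices $x,y$, and of the vertices $a_i,b_i$, each joined to the three vertices of a face of the double pyramid. Since $f$ is proper, these $2m$ faces are distinct. So the graph is planar.

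Conversely, let $h$ be a planar quotient of $F(G)$ onto $H$. Put $X=h(x)$ and $Y=h(y)$, and let $Z$ be the subgraph of $H$ induced by the common neighbors of $X$ and $Y$. It contains the images of $C$ and of all paths $P_v$.

\begin{clm}
$Z$ is a cycle of length at least four, and $V(Z)=h(V(C))$.
\end{clm}

A vertex of $Z$ with three neighbors in $Z$ would form, together with these neighbors and with $X$ and $Y$, a copy of $K_{3,3}$. So $Z$ has maximum degree at most two. By (Q2), the closed walk $h(C)$ never returns immediately along the edge it has just used. It therefore runs around a component $Z'$ of $Z$ that is a cycle, visiting all its vertices. Four colors occur on $Z'$, so its length is at least four. If $Z$ had a vertex $z$ outside $Z'$, then contracting $Z'$ to a triangle and contracting the edge $Xz$ would give a $K_5$-minor in $H$. This proves the claim.

\medskip

By the claim, $Z$ has at most three vertices of color 0, and the two neighbors on $Z$ of each of them have colors 1 and 3. Put $f(v)=h(v_0)$. This is one of the vertices of color 0 on $Z$, so $f$ takes at most three values. The walk $h(P_v)$ starts at $f(v)$, moves to its neighbor of color 1, and never turns back. Hence it is determined by $f(v)$.

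Suppose that $f(u)=f(v)$ for an edge $e_i=uv$. Then $h(u_{3i-2})=h(v_{3i-2})$ and $h(u_{3i-1})=h(v_{3i-1})$; call these vertices $p$ and $p'$. By (Q2), the vertices $h(a_i),h(b_i),X,Y$ are distinct. Both $h(a_i)$ and $h(b_i)$ are adjacent to $X$, $p$ and $p'$. Neither lies on $Z$, because $Z$ is an induced cycle of length at least four and $pp'$ is one of its edges.

Take $z\in V(Z)\setminus\{p,p'\}$. Contracting the edge $Yz$ produces a third common neighbor of $X$, $p$ and $p'$. Thus $H$ has a $K_{3,3}$-minor, a contradiction. So $f$ is a proper 3-coloring of $G$.
\end{proof}

\section{Subcubic graphs based on colored graphs}\label{Sec:4}

Throughout this section, $F$ is a connected colored graph with $N$ edges and minimum degree at least two. In particular, $F$ has at most $N$ vertices. Let $W\ge2$ be a power of two, and put $w(v)=W^{\gamma(v)}$ for $v\in V(F)$. We construct a graph $S=S(F,W)$.

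For a vertex $v$ of degree $d$, write $w=w(v)$ and take a rectangular grid with $w$ rows and $dw$ columns. (If $w=1$, this is a path on $d$ vertices.) Extend each column upwards by a path of length $Nw$, called its \emph{tail}. The tail is regarded as part of the column, and its free end is a \emph{terminal}. Now split every vertex of degree four into two adjacent vertices, one keeping the left and upper edges and the other the right and lower edges. The new edge is included in both the row and the column through the old vertex.

The resulting plane graph is the \emph{block} $B(v)$. Its rows are pairwise disjoint paths, so are its columns, and every row meets every column. Divide the columns into $d$ groups of size $w$, one for each edge $e$ of $F$ at $v$, and call the members of that group the \emph{$e$-columns} of $B(v)$.

For an edge $e=uv$ with $\gamma(u)<\gamma(v)$, take $w(u)$ disjoint complete binary trees with $w(v)/w(u)$ leaves each. Identify their roots bijectively with the terminals of the $e$-columns of $B(u)$, and their leaves bijectively with the terminals of the $e$-columns of $B(v)$. These trees form the \emph{link} of $e$.

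The graph $S$ is the union of all blocks and links. It is connected, and all its degrees are two or three. A block has at most $2dw^2+Ndw^2\le3NdW^{10}$ vertices and a link has fewer than $2W^5$, so
\begin{equation}\label{eq:size}
|V(S)|\le8N^2W^{10}.
\end{equation}

\begin{lem}\label{lem:yes}
If $F$ is a PQ-graph, then $S$ is $1$-planar.
\end{lem}

\begin{proof}
Let $h$ be a planar quotient of $F$. Form the multigraph on $h(V(F))$ that has a separate edge $h(u)h(v)$ for each edge $uv$ of $F$. It is planar and loopless. Embed it in the plane, and thicken its vertices to disks and its edges to bands. Embed each link in its band, with the roots at one end of the band and the leaves at the other, on the boundaries of the appropriate disks.

Consider the disk of a vertex $z$. All vertices $v\in h^{-1}(z)$ have the same color. So they have the same value $w=w(v)$, and their degrees sum to at most $N$. Embed their blocks, without the tails, side by side in a smaller concentric disk, with the initial vertices of the tails on its boundary. The terminals have already been placed on the boundary of the larger disk. There are at most $Nw$ tails, each of length $Nw$, and by (A) they can be 1-immersed in the annulus between the two boundaries.
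\end{proof}

The converse holds even for immersions with many crossings per edge. We prove it by averaging over randomly chosen paths, in the spirit of Leighton's embedding method for crossing numbers \cite{L}. Put
\[
\Lambda=2N+5\log_2W .
\]

\begin{lem}\label{lem:no}
If $S$ has a $k$-immersion and $8N^2\Lambda k<W$, then $F$ is a PQ-graph.
\end{lem}

\begin{proof}
Give the color $\gamma(v)$ to all vertices and edges of $B(v)$. In the link of an edge $uv$ with $\gamma(u)<\gamma(v)$, give the color $\gamma(u)$ to all edges and to all vertices other than the leaves.

We select a path $Q_\alpha$ of $S$ for every $\alpha\in V(F)\cup E(F)$, making the selections independently.
\begin{itemize}
\item For a vertex $v$, let $Q_v$ be a uniformly random row of $B(v)$.
\item For an edge $e=uv$ with $\gamma(u)<\gamma(v)$, let $Q_e^+$ be a uniformly random $e$-column of $B(v)$. Its terminal is a leaf of a tree in the link of $e$. Let $Q_e^-$ be the path that goes from this leaf to the root of the tree and continues along the whole column of $B(u)$ ending at that root. Put $Q_e=Q_e^-\cup Q_e^+$.
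\end{itemize}
The edges of $Q_e^-$ have color $\gamma(u)$ and those of $Q_e^+$ have color $\gamma(v)$. For all $\alpha$ and all colors $c$ we have:
\begin{itemize}
\item[(a)] $Q_\alpha$ has at most $\Lambda W^c$ edges of color $c$;
\item[(b)] any given edge of color $c$ belongs to $Q_\alpha$ with probability at most $W^{-c}$.
\end{itemize}
For (a), observe that a row or column of a block of color $c$ has at most $2NW^c$ edges, and that each tree has depth at most $5\log_2W$. For (b), the rows of a block are disjoint, as are its columns. Moreover, the trees of a link have equally many leaves, so the tree and the column of $B(u)$ used by $Q_e^-$ are uniformly distributed among $w(u)$ disjoint possibilities.

Fix a $k$-immersion of $S$. Call a crossing \emph{bad} if it is a crossing of an edge of $Q_\alpha$ with an edge of $Q_\beta$, where $\alpha\ne\beta$ and the two edges have different colors.

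\begin{clm}
The paths can be selected so that there is no bad crossing.
\end{clm}

Fix $\alpha\ne\beta$, condition on $Q_\alpha$, and let $c$ be one of the at most two colors on $Q_\alpha$. By (a), the edges of color $c$ on $Q_\alpha$ carry at most $k\Lambda W^c$ crossings. If the other edge at such a crossing has color greater than $c$, then by (b) and independence it belongs to $Q_\beta$ with probability at most $W^{-c-1}$. Every bad crossing is of this form for some $\alpha$, $\beta$ and $c$. There are at most $(2N)^2$ ordered pairs $(\alpha,\beta)$, so the expected number of bad crossings is at most
\[
(2N)^2\cdot2\cdot k\Lambda/W<1.
\]
This proves the claim.

\medskip

Fix such a selection. Let $S^\times$ be the plane multigraph obtained from the immersion by turning each crossing into a vertex. We now view the selected paths as walks in $S^\times$.

The two parts of one path $Q_e$ may still cross each other, so we shorten one of them. Let $e=uv$ with $\gamma(u)<\gamma(v)$. The path $Q_e^-$ contains a column of $B(u)$, and hence a vertex of $B(u)$ on the row $Q_u$. This vertex is not on $Q_e^+$. Starting there, follow $Q_e^-$ towards its leaf, and stop just before the first vertex of $S^\times$ that lies on $Q_e^+$. Such a vertex exists, since the leaf is one. Let $U_e$ be the walk traversed. Then $U_e$ meets $Q_u$, is disjoint from $Q_e^+$, and ends at a neighbor of a vertex of $Q_e^+$.

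Call the walks $Q_v$, $Q_e^+$ and $U_e$ \emph{pieces}. Each piece runs along edges of a single color, and the vertices of $S$ on it have that color too. Let $X_c$ be the set of vertices of $S^\times$ lying on pieces of color $c$.

The sets $X_0,\dots,X_5$ are pairwise disjoint. Indeed, a common vertex of two pieces of different colors must be a crossing of an edge of one with an edge of the other. As this crossing is not bad, the two pieces come from the same path $Q_e$. But then they are $U_e$ and $Q_e^+$, which are disjoint.

Delete from $S^\times$ all vertices outside $X_0\cup\dots\cup X_5$. For each $c$, contract every component of the subgraph induced by $X_c$ to a single vertex, and discard loops and parallel edges. We obtain a planar graph $H$. Let $h(v)$ be the vertex of $H$ whose component contains $Q_v$. Then (Q2) holds. For an edge $e=uv$ with $\gamma(u)<\gamma(v)$, the piece $U_e$ meets $Q_u$, and the column $Q_e^+$ meets the row $Q_v$. So these pieces lie in the components $h(u)$ and $h(v)$, respectively. An edge of $S^\times$ joins $U_e$ to $Q_e^+$, and (Q1) follows.
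\end{proof}

\section{Testing 1-immersibility of cubic graphs is hard}\label{Sec:5}

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ it is NP-hard, given a $3$-connected cubic graph of order $n$, to distinguish the case that it is $1$-planar from the case that its local crossing number is greater than $n^{1/10-\varepsilon}$.
\end{thm}

We reduce from 3-colorability, which is NP-complete \cite{GJS}. The graph $S$ of the previous section has vertices of degree two, so we first describe how to make it cubic and 3-connected.

Let $G$ be a connected graph with all degrees two or three. For each vertex $v$ of degree $d$ take a cycle $Z_v$ of length $2d$, and assign the edges of a perfect matching of $Z_v$ bijectively to the edges of $G$ at $v$. Suppose that $pp'\in E(Z_u)$ and $qq'\in E(Z_v)$ are assigned to the edge $uv$. Using four new vertices, add the \emph{rails} $prsq$ and $p'r's'q'$ and the \emph{rungs} $rr'$ and $ss'$. They form the \emph{ladder} of $uv$. Doing this for every edge, we obtain a graph $D(G)$.

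\begin{lem}\label{lem:ladder}
The graph $D(G)$ has the following properties.
\begin{itemize}
\item[\rm(i)] It is cubic, connected and bridgeless, and has at most $12|V(G)|$ vertices.
\item[\rm(ii)] If $G$ is bridgeless, then $D(G)$ is $3$-connected.
\item[\rm(iii)] If $G$ is $1$-planar, then so is $D(G)$.
\item[\rm(iv)] $\lcr(G)\le8\,\lcr(D(G))$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The order is $8|E(G)|$. Every edge lies on a cycle $Z_v$ or on one of the 4-cycles $prr'p'$, $rss'r'$, $sqq's'$. The other assertions are immediate.

(ii) For cubic graphs, 3-connectivity is equivalent to 3-edge-connectivity. Suppose that the vertices of $D(G)$ are split into two nonempty sides with at most two edges between them. The graph $G$ is bridgeless and subcubic, so it has no cutvertex. Hence $D(G)-V(Z_v)$ is connected for each $v$.

If some $Z_v$ meets both sides, then it contains both edges of the cut, and $D(G)-V(Z_v)$ lies on one side. Every vertex of $Z_v$ has a neighbor outside $Z_v$, so there is a third edge in the cut, a contradiction. Thus each $Z_v$ lies on one side. If both sides contain such cycles, then at least two ladders run between the sides, and their rails give four edges in the cut.

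Otherwise one side contains no vertex of any $Z_v$, and it contains $j\ge1$ vertices of some 4-cycle $rss'r'$. Each of them is joined to a cycle $Z_v$. If $j<4$, then two edges of the 4-cycle are in the cut as well. In either case the cut has at least three edges.

(iii) In a 1-immersion of $G$, thicken the vertices to disks and the edges to narrow bands. Draw $Z_v$ along the boundary of the disk of $v$, with each assigned edge at the end of its band. This is possible because at most three objects have only one cyclic order up to reversal. Draw the rails along the sides of the bands and the rungs across the bands. If the rails reach $Z_v$ in the wrong order, let $sq$ and $s'q'$ cross once near $Z_v$.

Where two bands cross, they overlap in a quadrilateral. In both ladders put $r$ and $r'$ at the midpoints of the sides of this quadrilateral, and put $s$ and $s'$ beyond it. The two rungs $rr'$ then cross each other, and each of the edges $pr,rs,p'r',r's'$ is crossed once, at a corner of the quadrilateral. This is a 1-immersion.

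(iv) Choose any vertex of $Z_v$ to represent $v$. It can be joined to each of the assigned edges of $Z_v$ by a path of length at most two in $Z_v$, these paths having only their initial vertex in common. Each ladder can be traversed between prescribed ends of its rails by a path of length at most four. Thus $D(G)$ contains a subdivision of $G$ in which every edge becomes a path of length at most eight. A $k$-immersion of $D(G)$ gives an $8k$-immersion of $G$, after any loops formed by self-crossings are cut off.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
We may assume that $\varepsilon<1/10$. Fix an integer $a\ge1/\varepsilon$. Let $G$ be a graph with at least one edge, let $F=F(G)$, and let $N=|E(F)|$. By adding isolated vertices to $G$ we may assume that $N$ exceeds any given constant depending on $a$. Let $W$ be the least power of two with $W\ge N^a$, and put
\[
S=S(F,W),\qquad \overline G=D(D(S)),\qquad n=|V(\overline G)|.
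\]
By Lemma~\ref{lem:ladder}(i) and (ii), $\overline G$ is cubic and 3-connected. It can be constructed in polynomial time, and by (\ref{eq:size}),
\[
n\le144\cdot8N^2W^{10}\le N^3W^{10}\le W^{10+3/a}.
\]

If $G$ is 3-colorable, then $F$ is a PQ-graph by Theorem~\ref{thm:PQ}. So $S$ is 1-planar by Lemma~\ref{lem:yes}, and $\overline G$ is 1-planar by Lemma~\ref{lem:ladder}(iii).

If $G$ is not 3-colorable, then $F$ is not a PQ-graph, and Lemma~\ref{lem:no} gives $\lcr(S)\ge W/(8N^2\Lambda)$. For large $N$ we have $\Lambda\le3N$. Applying Lemma~\ref{lem:ladder}(iv) twice, we obtain
\begin{equation}\label{eq:gap}
\lcr(\overline G)\ge\frac{W}{64\cdot24N^3}\ge\frac{W}{N^4}\ge W^{1-4/a}.
\end{equation}
Since $(10+3/a)(1/10-1/a)<1-4/a$, it follows that
\[
\lcr(\overline G)>n^{1/10-1/a}\ge n^{1/10-\varepsilon}.
\]
This completes the proof.\hfill$\square$

\section{$k$-planarity testing for cubic graphs}\label{Sec:6}

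Korzhik and Mohar \cite{KM} sketched a proof that $k$-planarity testing is NP-complete for multigraphs, and Urschel and Wellens \cite{UW} proved this for simple graphs. The gap in Theorem~\ref{thm:main} gives the result for cubic graphs, with no new gadgets.

\begin{thm}\label{thm:k}
For every fixed $k\ge1$, testing $k$-planarity is NP-complete for $3$-connected cubic graphs. Moreover, unless ${\rm P}={\rm NP}$, there is no $\varepsilon>0$ for which the local crossing number of $3$-connected cubic graphs of order $n$ can be approximated in polynomial time within the factor $n^{1/10-\varepsilon}$.
\end{thm}

\begin{proof}
A $k$-immersion has at most $3kn/4$ crossings and can be certified by the plane multigraph obtained by turning them into vertices. So the problem is in NP. In the proof of Theorem~\ref{thm:main}, take $N$ so large that the bound (\ref{eq:gap}) exceeds $k$. Then $\overline G$ is $k$-planar if and only if $G$ is 3-colorable. Finally, an approximation within the factor $n^{1/10-\varepsilon}$ would distinguish the two cases of Theorem~\ref{thm:main}.
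\end{proof}

In the positive case $\overline G$ has a 1-immersion, so Theorem~\ref{thm:k} remains true if, as in \cite{KM}, two edges are allowed to cross at most once.

We do not know whether the exponent $1/10$ is best possible. It comes from the largest blocks, whose order is about $W^{10}$ because six colors are used. A hardness result for PQ-graphs with five colors would raise the exponent to $1/8$. Four colors cannot suffice, since every graph with a proper 4-coloring has $K_4$ as a planar quotient.

\begin{thebibliography}{99}
\small

\bibitem{BCE} M.J. Bannister, S. Cabello, and D. Eppstein, Parameterized complexity of 1-planarity, J. Graph Algorithms Appl. 22 (2018) 23--49.

\bibitem{CM} S. Cabello and B. Mohar, Adding one edge to planar graphs makes crossing number and 1-planarity hard, SIAM J. Comput. 42 (2013) 1803--1829.

\bibitem{GJS} M.R. Garey, D.S. Johnson, and L. Stockmeyer, Some simplified NP-complete graph problems, Theor. Comput. Sci. 1 (1976) 237--267.

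\bibitem{GKO} T. Gima, Y. Kobayashi, and Y. Okada, Structural parameterizations of $k$-planarity, arXiv:2506.10717 (2025).

\bibitem{GB} A. Grigoriev and H.L. Bodlaender, Algorithms for graphs embeddable with few crossings per edge, Algorithmica 49 (2007) 1--11.

\bibitem{Hl} P. Hlin\v{e}n\'y, Crossing number is hard for cubic graphs, J. Combin. Theory Ser. B 96 (2006) 455--471.

\bibitem{K} V.P. Korzhik, Minimal non-1-planar graphs, Discrete Math. 308 (2008) 1319--1327.

\bibitem{KM} V.P. Korzhik and B. Mohar, Minimal obstructions for 1-immersions and hardness of 1-planarity testing, J. Graph Theory 72 (2013) 30--71.

\bibitem{L} F.T. Leighton, New lower bound techniques for VLSI, Math. Systems Theory 17 (1984) 47--70.

\bibitem{PSS} M.J. Pelsmajer, M. Schaefer, and D. \v{S}tefankovi\v{c}, Crossing numbers of graphs with rotation systems, Algorithmica 60 (2011) 679--702.

\bibitem{P} S. Pupyrev, Smallest cubic non-1-planar graphs, arXiv:2609.27168 (2026).

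\bibitem{R} G. Ringel, Ein Sechsfarbenproblem auf der Kugel, Abh. Math. Sem. Univ. Hamburg 29 (1965) 107--117.

\bibitem{UW} J.C. Urschel and J. Wellens, Testing gap $k$-planarity is NP-complete, Inform. Process. Lett. 169 (2021) 106083.

\end{thebibliography}
\end{document}
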